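\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Grassmann Algebras, Clifford Algebras, Central Chains and Matrix Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\subsection}[1]{\refstepcounter{subsection}\par\bigskip\noindent\textbf{\thesubsection. #1}\quad}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\rem}{\medskip\noindent{\bf Remark.} }

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an algebra over a field of characteristic zero which satisfies the
identity $[[x,y],z]=0$. We show that $A$ embeds in the $N\times N$ matrices over
a commutative ring if and only if it satisfies the standard identity of degree
$2N$. In particular the least such $N$ for the Grassmann algebra on $m$
generators is $\lfloor m/2\rfloor+1$. We also find the least size of a constant
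trace representation of the Grassmann algebra, which decides a case left open by
M\'arki, Meyer, Szigeti and van Wyk. Finally we find the least size of a matrix
embedding of an arbitrary finite dimensional Clifford algebra, in terms of the
rank of its quadratic form.
\end{abstract}

\section{Introduction}

Matrices over commutative rings are the basic source of algebras with a
polynomial identity. By the Amitsur--Levitzki theorem, a subalgebra of $M_N(R)$
with $R$ commutative satisfies the standard identity $S_{2N}=0$. There is no
converse in general, since an algebra can satisfy every identity of $M_N(K)$ and
still embed in no matrix ring over a commutative ring, see [Am], [Sm]. In
characteristic zero the infinite dimensional Grassmann algebra satisfies no
standard identity, so it has no such embedding either.

The Grassmann algebra $E^{(m)}$ on $m$ generators does have one, and the size of
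the matrices was studied by M\'arki, Meyer, Szigeti and van Wyk. They construct
an embedding of size $2^{m-1}$, and show that every embedding has size at least
$\lfloor m/2\rfloor+1$, [MMSW, Corollary 3.2 and Proposition 3.3]. The upper bound
can be lowered to $m+1$ using the triangular embeddings of nilpotent algebras in
[Be], [BV]. We show that the lower bound is the exact answer for all $m$.

This is a special case of a result about the whole variety generated by the
Grassmann algebra, that is, about algebras satisfying $[[x,y],z]=0$. For these
algebras the identity $S_{2N}=0$ is the only obstruction to an embedding of size
$N$, see Theorem \ref{main}. No finiteness condition and no grading is needed. For
example, a supercommutative algebra has an embedding of size $N$ exactly when
every product of $2N$ odd elements is zero.

The embeddings come from Theorem \ref{chain}, which holds over any field. It says
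that an algebra with a central chain of ideals of length $N$ embeds in the upper
triangular $N\times N$ matrices over a commutative ring. We add one row at a time
using a universal derivation, as in Lewin's matrix representation [Le].
Anan'in [An] gave identities which guarantee an embedding in triangular matrices
of some size, so the point of Theorem \ref{chain} is the size that it gives.

The embeddings in [MMSW] have the further property that all traces lie in the
base field. The authors could not decide whether $E^{(3)}$ has such a
\emph{constant trace} representation of size $3$, [MMSW, Remark 3.5]. It does, and
for $m\geq 1$ the least size for $E^{(m)}$ is $\lceil m/2\rceil+1$, see Theorem
\ref{CT}. The corresponding Cayley--Hamilton identity is due to Frenkel [F], and
the existence of the representation can also be deduced from it by Procesi's
theorem [P]. We give an explicit construction. It uses a matrix with anticommuting
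entries, a device taken from Rosset's proof of the Amitsur--Levitzki theorem [R].

The same construction lets us treat the Clifford algebra of a quadratic form of
rank $k$ in $m$ variables. Here the least size is
\[
2^{\lfloor k/2\rfloor}\bigl(\lfloor m/2\rfloor-\lfloor k/2\rfloor+1\bigr),
\]
see Theorem \ref{cliff}. Thus the familiar power of two depends only on the rank,
and the radical of the form contributes a linear factor.

Section 2 collects definitions and some standard reductions. The triangular
embeddings are constructed in Section 3. In Section 4 we obtain the formulas for
the least size, ending with one for supermatrices over $E^{(m)}$.

\section{Preliminaries}

\subsection{Embeddings.}\label{emb}
Throughout, $K$ is a field, algebras are associative $K$-algebras with identity,
and unadorned tensor products are over $K$. The letters $R$ and $R'$ always
denote commutative algebras. We write $T_N(R)$ for the algebra of upper triangular
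matrices in $M_N(R)$.

An \emph{embedding of size $N$} of an algebra $A$ is an injective $K$-linear
multiplicative map $A\to M_N(R)$ for some $R$. Let $\mu(A)$ be the least size of
an embedding. For the lower bounds we do not require embeddings to preserve the
identity. Each value of $\mu$ computed in Section 4 is attained by one that does.

If $L$ is an extension field of $K$, an embedding $A\to M_N(R)$ induces an
embedding $A\otimes L\to M_N(R\otimes L)$. Conversely an embedding of $A\otimes L$
restricts to one of $A$. Hence $\mu$ is unchanged by extension of scalars.

\begin{lemma}\label{morita}
If $\mu(A)$ is finite, then $\mu(M_r(A))=r\mu(A)$.
\end{lemma}

\pf Clearly $\mu(M_r(A))\leq r\mu(A)$. Let $\rho:M_r(A)\to M_N(R)$ be an
embedding, and let $\mathfrak m$ be a maximal ideal of $R$. The modules
$\rho(e_{ii})R_{\mathfrak m}^N$ are projective, hence free. They are isomorphic
to one another and their sum is direct, so each has rank at most
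$s=\lfloor N/r\rfloor$. The algebra $A=e_{11}M_r(A)e_{11}$ acts on the first of
them. Adding zero rows and columns if necessary, we get a map
$A\to M_s(R_{\mathfrak m})$. A nonzero matrix over $R$ stays nonzero over some
$R_{\mathfrak m}$. Therefore these maps together embed $A$ in
$M_s(\prod_{\mathfrak m}R_{\mathfrak m})$. \hfill$\Box$

\subsection{Standard Identities.}
The standard polynomial of degree $j$ is
\[
S_j(x_1,\ldots,x_j)=\sum_{\sigma\in \mathrm{Sym}(j)}\mathrm{sgn}(\sigma)\,
x_{\sigma(1)}\cdots x_{\sigma(j)} .
\]
The Amitsur--Levitzki theorem [AL] states that $S_{2N}$ vanishes identically on
$M_N(R)$. If $x_1,\ldots,x_j$ anticommute in pairs, then
$S_j(x_1,\ldots,x_j)=j!\,x_1\cdots x_j$. As in [MMSW, Proposition 3.3] this gives
the following.

\begin{lemma}\label{AL}
Suppose that $K$ has characteristic zero. If $x_1,\ldots,x_j\in M_N(R)$
anticommute in pairs and $x_1\cdots x_j\neq0$, then $j\leq 2N-1$.
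\end{lemma}

\subsection{Central Chains.}\label{cc}
Following Jennings [J], a \emph{central chain of length $N$} in $A$ is a series of
two-sided ideals
\[
A=F_0\supseteq F_1\supseteq\cdots\supseteq F_N=0
\]
such that $[A,F_i]\subseteq F_{i+1}$ for $0\leq i<N$.

Let $C$ be the ideal generated by all commutators in $A$, and set $B=A/C$. The
image of $a\in A$ in $B$ is denoted $\bar a$. Suppose that $I\supseteq I'$ are
ideals with $[A,I]\subseteq I'$. For $x\in I/I'$ and $a,a'\in A$ we have
\[
aa'x=a(xa')=(ax)a'=a'ax .
\]
Thus $I/I'$ is a $B$-module, and $ax=xa=\bar a x$.

\subsection{Clifford Algebras.}\label{CA}
Here we assume that $K$ has characteristic zero. The Grassmann algebra $E^{(m)}$
has generators $v_1,\ldots,v_m$ with $v_iv_j=-v_jv_i$ for all $i,j$. Its component
of degree $k$ is denoted $E_k$. Let $G^{(m)}$ be the algebra obtained by adjoining
a further generator $u$ with
\[
u^2=1,\qquad uv_i=-v_iu .
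\]
If $p_0=(1+u)/2$ and $p_1=(1-u)/2$, then $G^{(m)}=E^{(m)}p_0\oplus E^{(m)}p_1$.
The algebras $E^{(m)}$ and $G^{(m)}$ are the Clifford algebras of forms of rank
zero and one. The general case reduces to these by the following well-known
lemma.

\begin{lemma}\label{structure}
Suppose that $K$ is algebraically closed. Let $q$ be a quadratic form of rank $k$
in $m$ variables, and set $a=\lfloor k/2\rfloor$. The Clifford algebra $C\ell(q)$
is isomorphic to $M_{2^a}(E^{(m-k)})$ if $k$ is even, and to
$M_{2^a}(G^{(m-k)})$ if $k$ is odd.
\end{lemma}

\pf Choose anticommuting generators $x_1,\ldots,x_m$ with $x_i^2=1$ for $i\leq k$
and $x_i^2=0$ for $i>k$. The first $2a$ of them generate a copy of $M_{2^a}(K)$.
Let $w$ be a scalar multiple of $x_1\cdots x_{2a}$ with $w^2=1$. For $j>2a$ the
elements $wx_j$ commute with $x_1,\ldots,x_{2a}$, and they satisfy the same
relations as the $x_j$. This gives a surjection from the stated matrix algebra
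onto $C\ell(q)$. Both algebras have dimension $2^m$. \hfill$\Box$

\section{Triangular Representations}

\subsection{}\label{step}
In this section $K$ is any field, and $B=A/C$ is as in subsection \ref{cc}. Let
$\rho:A\to M_n(R)$ be a homomorphism of algebras. We construct from it a
representation of size $n+1$ over a larger commutative algebra.

Let $V=R^n$ be the $A$-module of column vectors, with standard basis
$e_1,\ldots,e_n$ over $R$. Let $Q$ be the $B$-module generated by symbols
$d(a,v)$, for $a\in A$ and $v\in V$, which are $K$-bilinear in $a$ and $v$ and
satisfy
\begin{equation}\label{leibniz}
d(aa',v)=\bar a\,d(a',v)+d(a,a'v).
\end{equation}
Taking $a=a'=1$ gives $d(1,v)=0$. Since the actions of $R$ and $A$ on $V$ commute,
the rule $d(a,v)r=d(a,vr)$ makes $Q$ a module over the commutative algebra
$S=B\otimes R$. Let $R'=S\oplus Q$ be the commutative algebra in which $Q$ is an
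ideal of square zero. For $a\in A$ set
\[
\rho'(a)=\left[\begin{array}{c|c}
\bar a\otimes1 & d(a,e_1)\ \cdots\ d(a,e_n)\\ \hline
0 & 1\otimes\rho(a)
\end{array}\right]\in M_{n+1}(R').
\]
The entry of $\rho'(a)\rho'(a')$ in the top row, above column $j$ of the lower
block, is
\[
\bar a\,d(a',e_j)+\sum_i d(a,e_i)\rho(a')_{ij}
=\bar a\,d(a',e_j)+d(a,a'e_j)=d(aa',e_j).
\]
Hence $\rho'$ is a homomorphism. It is upper triangular if $\rho$ is.

\begin{lemma}\label{key}
Let $I\supseteq I'$ be proper ideals of $A$ with $[A,I]\subseteq I'$. If the left
$A$-module $V$ maps onto $A/I$, then the left $A$-module $(R')^{n+1}$ maps onto
$A/I'$.
\end{lemma}

\pf Identify $S^n$ with $B\otimes V$. A column in $(R')^{n+1}$ has top entry
$s+q$ and lower part $z+y$, where $s\in S$, $q\in Q$, $z\in B\otimes V$ and
$y\in Q^n$. Since $Q^2=0$, the columns with $q=0$ and $z=0$ form an $A$-submodule.
The factor module is $W=Q\oplus(B\otimes V)$, with the action
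\begin{equation}\label{action}
a\cdot(q,\;b\otimes v)=(\bar a q+b\,d(a,v),\;b\otimes av).
\end{equation}
It suffices to map $W$ onto $A/I'$.

Let $\phi:V\to A/I$ be a surjective module map, and choose $v_0$ with
$\phi(v_0)=1$. Choose a $K$-linear map $\sigma:V\to A/I'$ which lifts $\phi$ and
has $\sigma(v_0)=1$. Choose also a $K$-linear section $\tau:B\to A$ with
$\tau(1)=1$. Set
\[
\kappa(a,v)=a\sigma(v)-\sigma(av).
\]
Then $\kappa(a,v)\in I/I'$, and
\[
\kappa(aa',v)=a\,\kappa(a',v)+\kappa(a,a'v).
\]
By subsection \ref{cc}, $I/I'$ is a $B$-module. Comparing with (\ref{leibniz}), we
see that there is a $B$-linear map $\widehat\kappa:Q\to I/I'$ sending $d(a,v)$ to
$\kappa(a,v)$. Define a $K$-linear map $\pi:W\to A/I'$ by
\[
\pi(q,\;b\otimes v)=\widehat\kappa(q)+\sigma(v)\tau(b).
\]
Using (\ref{action}) we obtain
\begin{eqnarray*}
\pi(a\cdot(q,\;b\otimes v))&=&
a\,\widehat\kappa(q)+\sigma(av)\tau(b)+b\,\kappa(a,v),\\
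a\,\pi(q,\;b\otimes v)&=&
a\,\widehat\kappa(q)+\sigma(av)\tau(b)+\kappa(a,v)\tau(b).
\end{eqnarray*}
The last terms agree, because the left and right actions of $A$ on $I/I'$
coincide. Thus $\pi$ is a map of left $A$-modules. It is surjective since
$\pi(0,\;1\otimes v_0)=1$. \hfill$\Box$

\subsection{}
We now apply the construction along a central chain.

\begin{theorem}\label{chain}
If $A$ has a central chain of length $N\geq1$, then there is an identity
preserving embedding of $A$ in $T_N(R)$ for some commutative algebra $R$. If $A$
is finite dimensional, then $R$ can be taken finite dimensional.
\end{theorem}

\pf We may suppose that $A\neq0$. After deleting repeated copies of $A$ and adding
zero ideals at the end, we may also suppose that $F_1\neq A$. We claim that for
$1\leq n\leq N$ there is a homomorphism $\rho_n:A\to T_n(R_n)$ such that the module
$R_n^n$ maps onto $A/F_n$.

For $n=1$ take $R_1=B$ and $\rho_1(a)=\bar a$. Since $[A,A]\subseteq F_1$, the
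module $B$ maps onto $A/F_1$. Given $\rho_n$, let $\rho_{n+1}=\rho_n'$ and apply
Lemma \ref{key} with $I=F_n$ and $I'=F_{n+1}$. This proves the claim.

The module $R_N^N$ maps onto $A$, so it is faithful. Finally, if $A$ and $R_n$ are
finite dimensional, then so are $S$ and $Q$ in subsection \ref{step}.
\hfill$\Box$

\section{Size Formulas}

\subsection{}
From now on $K$ has characteristic zero. We need some familiar consequences of
the identity
\begin{equation}\label{triple}
[[x,y],z]=0,
\end{equation}
and we include the short proofs. Set $C^0=A$.

\begin{lemma}\label{ids}
Suppose that $A$ satisfies (\ref{triple}).\\
(a) $[A,C^n]\subseteq C^{n+1}$ for all $n\geq0$.\\
(b) The product $[x_1,x_2]\cdots[x_{2n-1},x_{2n}]$ is an alternating function of
$x_1,\ldots,x_{2n}$, and
\[
S_{2n}(x_1,\ldots,x_{2n})=\frac{(2n)!}{2^n}\,[x_1,x_2]\cdots[x_{2n-1},x_{2n}].
\]
\end{lemma}

\pf (a) Commutators are central. Hence $C^n$ is spanned by the elements
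$ac_1\cdots c_n$, where $a\in A$ and the $c_i$ are commutators. Also
$[a',ac_1\cdots c_n]=[a',a]c_1\cdots c_n$.

(b) We have
\[
0=[x,[x,yz]]=[x,\,[x,y]z+y[x,z]\,]=2[x,y][x,z].
\]
Linearizing in $x$ shows that $[x,y][w,z]=-[w,y][x,z]$. This gives the first
statement. The second follows because in any algebra
\[
2^nS_{2n}(x_1,\ldots,x_{2n})=\sum_\sigma\mathrm{sgn}(\sigma)\,
[x_{\sigma(1)},x_{\sigma(2)}]\cdots[x_{\sigma(2n-1)},x_{\sigma(2n)}].
\]
\hfill$\Box$

\begin{theorem}\label{main}
Suppose that $A$ satisfies $[[x,y],z]=0$, and let $N\geq1$. The following are
equivalent.\\
(a) $A$ embeds in $M_N(R)$ for some commutative $R$.\\
(b) $A$ satisfies the standard identity $S_{2N}=0$.\\
(c) Every product of $N$ commutators in $A$ is zero.\\
(d) $A$ has an identity preserving embedding in $T_N(R)$ for some commutative $R$.
\end{theorem}

\pf The Amitsur--Levitzki theorem shows that (a) implies (b), and (b) implies (c)
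by Lemma \ref{ids}(b). If (c) holds, then $C^N=0$. By Lemma \ref{ids}(a) the
powers of $C$ then form a central chain of length $N$, so (d) holds by Theorem
\ref{chain}. Trivially (d) implies (a). \hfill$\Box$

\begin{corollary}\label{grass}
(a) A supercommutative algebra has an embedding of size $N$ if and only if every
product of $2N$ odd elements is zero.\\
(b) $\mu(E^{(m)})=\lfloor m/2\rfloor+1$.\\
(c) Any algebra on $m$ generators which satisfies (\ref{triple}) has an embedding
of size $\lfloor m/2\rfloor+1$.
\end{corollary}

\pf In a supercommutative algebra $[x,y]$ is twice the product of the odd parts of
$x$ and $y$. Thus (\ref{triple}) holds, and (a) follows from the theorem. Part (b)
is a special case of (a).

For (c), note that $C$ is generated as an ideal by the commutators of the
generators. By Lemma \ref{ids}(b), a product of $N$ such commutators vanishes when
$2N>m$, since some generator is repeated. \hfill$\Box$

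\rem Nilpotent elements in $R$ are essential. Suppose that $E^{(m)}$ embeds in
$M_N(R)$ with $R$ reduced. Then $v_1\cdots v_m$ acts nontrivially on $L^N$ for
some residue field $L$ of $R$. Any vector not killed by $v_1\cdots v_m$ generates
a free $E^{(m)}\otimes L$-module, so $N\geq2^m$.

\subsection{}\label{odd}
For the remaining results we need an explicit representation of $G^{(m)}$. Suppose
that $m\geq1$ and set $n=\lceil m/2\rceil$. Let $\Lambda=\oplus_k\Lambda_k$ be the
Grassmann algebra on $\xi_1,\ldots,\xi_n,\eta_1,\ldots,\eta_n$, and set
\[
R=\bigoplus_k E_k\otimes\Lambda_k .
\]
We regard $R$ as a subalgebra of the ordinary tensor product
$E^{(m)}\otimes\Lambda$. It is commutative, since interchanging elements of
degrees $k$ and $\ell$ produces the sign $(-1)^{k\ell}$ in each factor.

Index rows and columns by $0,1,\ldots,n$, and consider the matrices
\[
X=\left[\begin{array}{cccc}
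0&\xi_1&\cdots&\xi_n\\
\eta_1&0&\cdots&0\\
\vdots&\vdots&&\vdots\\
\eta_n&0&\cdots&0
\end{array}\right],\qquad U=\mathrm{diag}(1,-1,\ldots,-1).
\]
For $x\in E_k$, let $x\otimes X^k$ be the matrix over $R$ with entries
$x\otimes(X^k)_{ij}$.

\begin{lemma}\label{G}
(a) There is an embedding $\rho:G^{(m)}\to M_{n+1}(R)$ with $\rho(u)=U$ and
$\rho(x)=x\otimes X^k$ for $x\in E_k$.\\
(b) If $G^{(m)}\to M_s(R')$ is a $K$-linear multiplicative map which does not kill
$v_1\cdots v_m$, then $s\geq n+1$.\\
Hence $\mu(G^{(m)})=\lceil m/2\rceil+1$.
\end{lemma}

\pf (a) The formula for $\rho$ is multiplicative on $E^{(m)}$. Also $U^2=1$ and
$UX=-XU$, so $\rho$ is a homomorphism. Set $\theta=\sum_j\xi_j\eta_j$. Then
\begin{eqnarray*}
(X^{2n})_{00}&=&\theta^n\;=\;n!\prod_{j}\xi_j\eta_j,\\
(X^{2n})_{11}&=&\eta_1\theta^{n-1}\xi_1\;=\;(n-1)!\,\eta_1\xi_1\prod_{j>1}\xi_j\eta_j .
\end{eqnarray*}
Both entries are nonzero. It follows that columns $0$ and $1$ of $X^k$ are nonzero
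for all $k\leq2n$, and in particular for $k\leq m$.

Now write an element of $G^{(m)}$ as $\sum_k(x_kp_0+y_kp_1)$ with
$x_k,y_k\in E_k$. Column $0$ of its image is column $0$ of
$\sum_kx_k\otimes X^k$. Column $1$ of its image is column $1$ of
$\sum_ky_k\otimes X^k$. The terms for different $k$ lie in different summands of
$R$. So if the image is zero, then all $x_k$ and $y_k$ are zero.

(b) The elements $u,v_1,\ldots,v_m$ anticommute in pairs. Since $u^2=1$, their
product is not killed. By Lemma \ref{AL} we have $m+1\leq2s-1$, that is,
$s\geq n+1$. \hfill$\Box$

\medskip
The formula for $\mu(G^{(m)})$ also holds when $m=0$, since $G^{(0)}\cong K\times K$.

\subsection{}
As in [MMSW], an embedding $\rho:A\to M_t(R)$ is called a \emph{constant trace
representation} if $\mathrm{tr}\,\rho(a)\in K$ for all $a\in A$.

\begin{theorem}\label{CT}
For $m\geq1$, the least size of a constant trace representation of $E^{(m)}$ is
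$\lceil m/2\rceil+1$.
\end{theorem}

\pf Restrict the embedding of Lemma \ref{G}(a) to $E^{(m)}$. An element of odd
degree anticommutes with $u$, so its image has trace zero. A monomial of positive
even degree has the form $v_iw$ with $w$ odd. It equals $\frac12[v_i,w]$, so its
image also has trace zero. Thus the restriction has constant trace.

Conversely let $\rho$ be a constant trace representation of size $t$. Set
$n=\lceil m/2\rceil$, and let
\[
x=v_1v_2+v_3v_4+\cdots ,
\]
where the last summand is $v_{m-1}v_m$ if $m$ is even, and $v_m$ if $m$ is odd.
The $n$ summands commute and have square zero. Hence $x^n=n!\,v_1\cdots v_m\neq0$.
For $j\geq1$ the trace of the nilpotent matrix $\rho(x)^j$ is nilpotent and lies
in $K$, so it is zero. By Newton's formulas and the Cayley--Hamilton theorem,
$\rho(x)^t=0$. Therefore $t\geq n+1$. \hfill$\Box$

\medskip\noindent{\bf Example.} A constant trace representation of $E^{(3)}$ of
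size $3$ is given by
\[
v_i\longmapsto\left[\begin{array}{ccc}
0&v_i\otimes\xi_1&v_i\otimes\xi_2\\
v_i\otimes\eta_1&0&0\\
v_i\otimes\eta_2&0&0
\end{array}\right],\qquad i=1,2,3 .
\]
This answers the question in [MMSW, Remark 3.5].

\subsection{}
Next we combine the cases of rank zero and rank one.

\begin{theorem}\label{cliff}
If $q$ is a quadratic form of rank $k$ in $m$ variables, then
\[
\mu(C\ell(q))=2^{\lfloor k/2\rfloor}
\bigl(\lfloor m/2\rfloor-\lfloor k/2\rfloor+1\bigr).
\]
\end{theorem}

\pf By subsection \ref{emb} we can suppose that $K$ is algebraically closed. Set
$a=\lfloor k/2\rfloor$. If $k=2a$, then Corollary \ref{grass} gives
\[
\mu(E^{(m-k)})=\lfloor m/2\rfloor-a+1 .
\]
If $k=2a+1$, then Lemma \ref{G} gives
\[
\mu(G^{(m-k)})=\lceil(m-1)/2\rceil-a+1=\lfloor m/2\rfloor-a+1 .
\]
Now use Lemmas \ref{structure} and \ref{morita}. \hfill$\Box$

\subsection{}
By Lemma \ref{morita} and Corollary \ref{grass} we have
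\[
\mu(M_r(E^{(m)}))=r(\lfloor m/2\rfloor+1).
\]
There is a similar formula for supermatrices. Let $a\geq b\geq1$. Set
$\epsilon(i)=0$ for $1\leq i\leq a$, and $\epsilon(i)=1$ for $a<i\leq a+b$. The
algebra $M_{a,b}(E^{(m)})$ consists of the matrices $(x_{ij})$ of size $a+b$ over
$E^{(m)}$ in which $x_{ij}$ has parity $\epsilon(i)+\epsilon(j)$. Note that
$G^{(m)}\cong M_{1,1}(E^{(m)})$, via $u\mapsto e_{11}-e_{22}$ and
$v_i\mapsto v_i(e_{12}+e_{21})$.

\begin{theorem}
If $a\geq b\geq1$ and $m\geq1$, then
\[
\mu(M_{a,b}(E^{(m)}))=a+b\lceil m/2\rceil .
\]
\end{theorem}

\pf Write $A=M_{a,b}(E^{(m)})$ and $n=\lceil m/2\rceil$. Let $f$ be the diagonal
matrix over $G^{(m)}$ with entries $p_{\epsilon(i)}$. The map
$(x_{ij})\mapsto(x_{ij}p_{\epsilon(j)})$ is an isomorphism from $A$ to
$fM_{a+b}(G^{(m)})f$. Apply the embedding of Lemma \ref{G}(a) to each entry. It
sends $p_0$ and $p_1$ to diagonal idempotents of ranks $1$ and $n$. Hence it
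embeds $A$ in $M_{a+bn}(R)$.

Conversely let $\rho:A\to M_N(R')$ be an embedding. Set $e=e_{11}+e_{a+1,a+1}$,
and identify $eAe$ with $G^{(m)}$. After localizing, we may suppose that $R'$ is
local and that $\rho$ does not kill the element $v_1\cdots v_m$ of $eAe$. The image
of the idempotent $\rho(e_{ii})$ is then free, and its rank $n_{\epsilon(i)}$
depends only on $\epsilon(i)$. Thus $N\geq an_0+bn_1$.

The algebra $eAe$ acts on the image of $\rho(e)$, so $n_0+n_1\geq n+1$ by Lemma
\ref{G}(b). The generator $v_1$ acts nontrivially, and maps each of the images of
$\rho(e_{11})$ and $\rho(e_{a+1,a+1})$ into the other. Hence $n_0\geq1$. Since
$a\geq b$, it follows that
\[
N\geq a+b(n_0-1)+bn_1\geq a+bn .
\]
\hfill$\Box$

\rem The equivalence of (c) and (d) in Theorem \ref{main} holds over any field.
Indeed Lemma \ref{ids}(a) and Theorem \ref{chain} do not use the characteristic,
and a product of $N$ commutators in $T_N(R)$ is always zero. On the other hand,
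the passage from (a) to (c) involves division by $(2N)!$. We do not determine
$\mu(E^{(m)})$ when the characteristic is an odd prime that is small compared
with $m$.

\bigskip
\begin{center}
{\large\bf References}
\end{center}
\begin{itemize}
\item[{[Am]}] S. A. Amitsur, A noncommutative Hilbert basis theorem and subrings
of matrices, Trans. Amer. Math. Soc. 149 (1970), 133--142.
\item[{[AL]}] S. A. Amitsur and J. Levitzki, Minimal identities for algebras,
Proc. Amer. Math. Soc. 1 (1950), 449--463.
\item[{[An]}] A. Z. Anan'in, Imbedding of algebras into algebras of triangular
matrices, Mat. Sb. 108 (1979), 168--186.
\item[{[Be]}] G. M. Bergman, Embedding rings in completed graded rings 1.
Triangular embeddings, J. Algebra 84 (1983), 14--24.
\item[{[BV]}] G. M. Bergman and S. M. Vovsi, Embedding rings in completed graded
rings 2. Algebras over a field, J. Algebra 84 (1983), 25--41.
\item[{[F]}] P. E. Frenkel, Polynomial identities for matrices over the Grassmann
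algebra, Israel J. Math. 220 (2017), 791--801, arXiv:1511.05540.
\item[{[J]}] S. A. Jennings, Central chains of ideals in an associative ring,
Duke Math. J. 9 (1942), 341--355.
\item[{[Le]}] J. Lewin, A matrix representation for associative algebras I,
Trans. Amer. Math. Soc. 188 (1974), 293--308.
\item[{[MMSW]}] L. M\'arki, J. Meyer, J. Szigeti and L. van Wyk, Matrix
representations of finitely generated Grassmann algebras and some consequences,
Israel J. Math. 208 (2015), 373--384, arXiv:1307.0292.
\item[{[P]}] C. Procesi, A formal inverse to the Cayley--Hamilton theorem,
J. Algebra 107 (1987), 63--74.
\item[{[R]}] S. Rosset, A new proof of the Amitsur--Levitski identity,
Israel J. Math. 23 (1976), 187--188.
\item[{[Sm]}] L. W. Small, An example in P.I. rings, J. Algebra 17 (1971),
434--436.
\end{itemize}
\end{document}
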